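\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ind}{{\rm ind}\,}
\begin{document}
\title{Non-linear Supersymmetry for general potentials:\\ complete reducibility and zeros of Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been conjectured that every real non-singular supersymmetry transformation in one dimension is a chain of real non-singular transformations of orders one and two. We prove this on any interval, for arbitrary potentials and factorization energies, whenever the transformation respects the boundary conditions at one end. At an infinite end this is automatic if $V\geqslant-A-Bx^2$. The exponent $2$ is sharp: beyond it there are irreducible transformations of every even order, so the conjecture is false without any restriction. For complex potentials irreducible transformations exist in every order. We also obtain an exact formula for the number of real zeros of a Wronskian of formal eigenfunctions and associated functions, with energies that may be complex, lie in gaps or be embedded in the spectrum. It yields a necessary and sufficient condition for a transformation to be non-singular.
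\end{abstract}

\section{Introduction: definitions and notation}

Non-linear supersymmetry (SUSY) \cite{AIS,AS} links two Hamiltonians by a differential operator $q$ of order $N$. In \cite{ACS,Sok} the effect of $q$ on Jordan cells was determined for a class $K$ of complex potentials. At infinity these have a dominant real part bounded below by a positive constant, and they obey estimates of WKB type. The analysis starts from a Wronskian without zeros and splits $q$ into first-order factors, whose intermediate potentials may be singular. Behind these two steps stand two basic questions of spectral design. What are the non-singular building blocks of SUSY transformations? Which transformation functions give a non-singular result?

For real potentials three types of irreducible second-order blocks are known \cite{ACDI,Sam,F1}. The conjecture that no blocks of higher order exist goes back to the work of Bagrov and Samsonov \cite{BS,Sam} and was developed in \cite{AC,F1}. Andrianov and Sokolov proved it for $N=3$ \cite{F1}. Sokolov proved it for real potentials in $K$ when the real factorization energies are non-positive, and hence below the essential spectrum \cite{F2}. That setting does not cover energies in the gaps of periodic, quasi-periodic or random potentials, states embedded in the continuum, or radial problems.

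The second question was answered for Wronskians of bound states by Krein and Adler \cite{Krein,Adler}. The zeros of such Wronskians were counted in \cite{GG} under a non-degeneracy assumption. For two solutions, each satisfying a boundary condition, the count is the oscillation theorem of Gesztesy, Simon and Teschl \cite{GST}.

The paper proceeds as follows. We first describe the action of $q$ on Weyl functions (Lemmas 1, 2). Next we give four conditions under which a factor of order at most two splits off (Lemma 3), and show that one of them always holds for $q$ or for its transpose (Lemma 4). This proves the conjecture (Theorem 1). Irreducible operators of high order show that its hypotheses cannot be dropped (Theorem 2). Finally, after Lemmas 5 and 6, we count the zeros of an arbitrary real Wronskian on the line (Theorem 3) and determine all non-singular factorizations there (Theorem 4).

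Let $I=(a,b)$, $-\infty\leqslant a<b\leqslant+\infty$, and $h^\pm=-\partial^2+V_{1,2}$. Potentials and coefficients belong to $C^\infty(I)$, and they are real unless the contrary is stated. An {\it intertwining operator} is an operator $q=\partial^N+\ldots$ with $qh^+=h^-q$. We write $[f,g]=fg'-f'g$ and denote the open upper half-plane by $\C_+$.

We use the following algebraic facts (\cite{AS}; \cite[Sec.~4]{ACS}). Let $\Lambda$ be an $N$-dimensional space of smooth functions invariant under $h^+$. Let $P$ be the monic characteristic polynomial of $h^+$ on $\Lambda$, and $W_\Lambda$ the Wronskian of a basis. Away from the zeros of $W_\Lambda$, the monic operator $q$ with kernel $\Lambda$ satisfies
\be qh^+=h^-q,\quad V_2=V_1-2(\ln W_\Lambda)'',\quad q^tq=P(h^+),\quad qq^t=P(h^-).\label{alg}\ee
Intertwining operators correspond exactly to the spaces $\Lambda$ for which $W_\Lambda$ has no zeros, and $q$ is real when $\Lambda=\overline\Lambda$. Since $\Lambda\subset\ker P(h^+)$, the Wronskian never vanishes on an interval.

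If $\Lambda$ contains two independent eigenfunctions with the same eigenvalue $\mu$, then $h^+-\mu$ is a right factor of $q$, and $q$ {\it can be stripped off}. Otherwise each root $\mu$ of $P$, of multiplicity $k_\mu$, carries one Jordan cell. This cell is spanned by the first $k_\mu$ Taylor coefficients at $\mu$ of a holomorphic family $\varphi_\mu(x,\lambda)$ of non-zero solutions of $h^+\varphi=\lambda\varphi$. We say that the family {\it generates} the cell. In this case each monic divisor of $P$ is the characteristic polynomial of exactly one invariant subspace of $\Lambda$.

{\bf Definition 1.} An intertwining operator is {\it completely reducible} if it is a product of intertwining operators of orders one and two, joining a chain of Hamiltonians with real smooth potentials on $I$. It is {\it irreducible} if it is not a product of two intertwining operators of lower order.

{\bf Definition 2.} A {\it Weyl family} of $h=-\partial^2+V$ is a solution $m(x,\lambda)$ of $m'+m^2=V-\lambda$ such that $m(x,\cdot)$ maps $\C_+$ holomorphically into $\C_+$ for every $x\in I$. Write $m=\psi'/\psi$ with $h\psi=\lambda\psi$. The {\it image} of $m$ under $q$ is $(q\psi)'/(q\psi)$. The operator $q$ is {\it compatible with the end $b$} if the image of some Weyl family $m^+$ of $h^+$ is a Weyl family $m^-$ of $h^-$. Compatibility with $a$ is defined by reflection.

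For every solution of $h\psi=\lambda\psi$,
\be \big(\im\,\overline\psi\psi'\big)'=-\im\lambda\,|\psi|^2.\label{flux}\ee
Hence the solutions obeying a self-adjoint boundary condition at $b$ form a Weyl family. So do the solutions normalizable at $b$ in the limit point case. An operator that respects such conditions at $b$ is therefore compatible with $b$.

{\bf Definition 3.} Let $\cal Q$ be the set of real potentials $V\in C^\infty(\R)$ such that, for some constants $A$ and $B$,
\be \int\big(|u'|^2+V|u|^2\big)dx\geqslant-\int(A+Bx^2)|u|^2dx\label{quad}\ee
for all $u\in C_0^\infty(\R)$.

This class includes the potential of every semibounded Hamiltonian. By a theorem of Chernoff and Kato \cite{Kato}, for $V\in\cal Q$ all positive integer powers of $h$ are essentially self-adjoint on $C_0^\infty(\R)$. We denote the closure of $h$ by $H$.

Limits $\lambda\to\mu$ from $\C_+$ to a real point are taken along $\lambda=\mu+i\varepsilon$, $\varepsilon\downarrow0$. Two standard properties of a holomorphic map $n:\C_+\to\C_+$ will be needed.

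(N1) For real $\mu$ the mass $\sigma=\lim(\mu-\lambda)n(\lambda)$ exists in $[0,\infty)$, and $\im\big(n+\sigma/(\lambda-\mu)\big)\geqslant0$.

(N2) If all cluster values of $n$ on an open real interval lie in $\R\cup\{\infty\}$, then $n$ extends meromorphically across it. On the interval it is strictly increasing between its poles, which are simple.

\section{Action of intertwining operators on Weyl functions}

If $h^+\psi=\lambda\psi$, elimination of higher derivatives gives
\be\begin{pmatrix}q\psi\\(q\psi)'\end{pmatrix}=M\begin{pmatrix}\psi\\\psi'\end{pmatrix},\qquad
M=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}
=\begin{pmatrix}\alpha&\beta\\\alpha'+(V_1-\lambda)\beta&\alpha+\beta'\end{pmatrix}.\label{M}\ee
Here $\alpha(x,\lambda)$ and $\beta(x,\lambda)$ are real polynomials in $\lambda$ with
\be 2\deg\alpha\leqslant N,\qquad 2\deg\beta+1\leqslant N.\label{deg}\ee

{\bf Lemma 1.} {\it Let $q$ be an intertwining operator that cannot be stripped off. Then $\det M=P$, and for all $c\in I$ outside a discrete set $\beta(c,\mu)\ne0$ at every root $\mu$ of $P$. For such $c$ put
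$$r^+(\lambda)=-\frac{\alpha(c,\lambda)}{\beta(c,\lambda)},\qquad r^-(\lambda)=\frac{\delta(c,\lambda)}{\beta(c,\lambda)}.$$
Then:

1) the cells of $\ker q$ are generated by the solution with Cauchy data $(1,r^+(\lambda))$ at $c$;

2) replacing $q$ by $(-1)^Nq^t$ interchanges $r^+$ and $r^-$;

3) if $m^-$ is the image of $m^+$, then at $x=c$
\be (m^+-r^+)(m^--r^-)=-P/\beta^2.\label{key}\ee}

{\bf Proof.}

The determinant of $M$ is a ratio of two Wronskians of solutions, so it does not depend on $x$. By (\ref{M}) it is monic of degree $N$ in $\lambda$. Since $q\varphi_\mu=O((\lambda-\mu)^{k_\mu})$, it is divisible by $P$. Hence it equals $P$.

At a root $\mu$ the matrix $M$ has rank one. Its kernel and range are spanned by the Cauchy data of non-zero solutions of the equations for $h^+$ and $h^-$. The entry $\beta(x,\mu)$ vanishes only at zeros of these two solutions, which form a discrete set.

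Statement 1 follows from $M(1,r^+)^T=(0,-P/\beta)^T$. By (\ref{alg}) the matrix of $q^t$ is $PM^{-1}$, the adjugate of $M$, which gives statement 2. Finally, $m^-=(\gamma+\delta m^+)/(\alpha+\beta m^+)$, and this is (\ref{key}). Lemma 1 is proved.

{\bf Lemma 2.} {\it Let $b=+\infty$ and let $V_1$ satisfy (\ref{quad}) on $C_0^\infty(R,+\infty)$ for some $R\in I$. Then every intertwining operator from $h^+$ is compatible with $b$.}

{\bf Proof.}

Change $V_1$ to the left of $R$ into a smooth function on $\R$ that vanishes near $-\infty$. A partition of unity shows that the new potential is in $\cal Q$. Let $H$ be its Hamiltonian. Take $\lambda\in\C_+$ with $P(\lambda)\neq0$, and let $\psi$ be the solution normalizable at $+\infty$. Let $u=\chi\psi$, where $\chi$ is smooth, supported in $(R,+\infty)$ and equal to $1$ near $+\infty$.

The function $u$ lies in the domain of every power of $H$. By \cite{Kato} it is a limit of functions $u_n\in C_0^\infty$ in the graph norm of $H^{N+1}$. Multiplication by a cut-off of the type of $\chi$ is continuous in this norm, by local elliptic estimates. So we may take $u_n\in C_0^\infty(R,+\infty)$.

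For $w\in C_0^\infty(R,+\infty)$, formula (\ref{alg}) gives
$$\|qw\|^2=\langle w,P(H)w\rangle,\qquad \|h^-qw\|^2=\langle Hw,P(H)Hw\rangle.$$
Thus $qu_n\to v=qu$ and $h^-qu_n\to h^-v$ in $L^2$, so $\langle v,h^-v\rangle$ is real. Integration by parts shows that $\im\,\overline vv'\to0$ as $x\to+\infty$. Near $+\infty$ we have $v=q\psi$. By (\ref{flux}), $\im\,\overline{q\psi}(q\psi)'>0$ on all of $I$. The singularities of $(q\psi)'/(q\psi)$ at the roots of $P$ in $\C_+$ are then removable, and this function is a Weyl family. Lemma 2 is proved.

\section{Separation of elementary factors}

The next lemma describes steps of the Schur--Nevanlinna algorithm in terms of intertwining operators. Its four cases correspond to the three second-order blocks and the first-order block. For the action of such blocks on Weyl functions compare \cite{GST2}.

{\bf Lemma 3.} {\it Let: 1) $q$, $c$ and $r=r^+$ be as in Lemma 1; 2) $m$ be a Weyl family of $h^+$; 3) one of the following conditions hold at $x=c$:

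(a) $\mu\in\C_+$ is a root of $P$ and $m(\mu)=r(\mu)$; here put $P_1=(\lambda-\mu)(\lambda-\overline\mu)$;

(b) $\mu$ is a real multiple root of $P$ and $(m-r)/(\lambda-\mu)\to\varkappa\in(-\infty,0]$; here put $P_1=(\lambda-\mu)^2$;

(c) $\mu_1<\mu_2$ are roots of $P$, $m$ extends holomorphically to $J=(\mu_1,\mu_2)$, and $r(\mu_1)<m<r(\mu_2)$ on $J$; here put $P_1=(\lambda-\mu_1)(\lambda-\mu_2)$;

(d) $\mu$ is a real root of $P$, $m$ extends holomorphically to $J=(-\infty,\mu)$, and $m<r(\mu)$ on $J$; here put $P_1=\lambda-\mu$.

\noindent Then the Wronskian of the invariant subspace of $\ker q$ belonging to $P_1$ has no zeros on $(c,b)$. The operator $q_1$ with this kernel takes $m$ to a Weyl family on $(c,b)$.}

{\bf Proof.}

Let $m=\psi'/\psi$ with $\psi(c,\lambda)=1$, and let $\varphi(x,\lambda)$ be the solution with Cauchy data $(1,r(\lambda))$ at $c$. Denote by $m_1$ the image of $m$ under $q_1$. Once $q_1$ is known to be non-singular, it is enough to prove that $m_1\in\overline{\C_+}\cup\{\infty\}$ for a dense set of $x$. Indeed, for $P_1(\lambda)\ne0$ the function $\im\,\overline{q_1\psi}(q_1\psi)'$ is then non-negative and, by (\ref{flux}), strictly decreasing. So it is positive.

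If $q_1$ has order two, then by (\ref{M}) its matrix at a point $x$ is $C(\lambda-S)$, with $S$ real and $C\in SL_2(\R)$. The Cauchy data of eigenfunctions in $\ker q_1$ are eigenvectors of $S$. Since $SL_2(\R)$ preserves $\C_+$, we may omit $C$ and conjugate $S$ by elements of this group.

(a) The kernel is spanned by $\psi(\cdot,\mu)$ and its conjugate. Their Wronskian is $2i\,\im\,\overline\psi\psi'\ne0$. In the coordinate $w=(m-m(x,\mu))/(m-\overline{m(x,\mu)})$ the matrix $\lambda-S$ acts by
$$w\longmapsto w\,\frac{\lambda-\overline\mu}{\lambda-\mu}.$$
By the Schwarz lemma the result has modulus at most $1$.

(b) The Wronskian is $W=[\varphi,\partial_\lambda\varphi]$ at $\lambda=\mu$, and $W'=-\varphi^2$. Take $x$ with $\varphi(x,\mu)\ne0$ and put
$$n(\lambda)=m(x,\lambda)-\frac{\varphi'(x,\mu)}{\varphi(x,\mu)},\qquad
D=\partial_\lambda\frac{\varphi'}{\varphi}\Big|_{\lambda=\mu}=\frac{W(x)}{\varphi^2(x,\mu)}.$$
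We have $m-\varphi'/\varphi=[\varphi,\psi]/(\varphi\psi)$, where $[\varphi,\psi]=m(c,\lambda)-r(\lambda)$ and $\psi(x,\lambda)\to\varphi(x,\mu)$. Hence
$$\frac{n(\lambda)}{\lambda-\mu}\to D_0=D+\frac{\varkappa}{\varphi^2(x,\mu)}\leqslant D.$$
By (N1) applied to $-1/n$, the number $D_0$ is positive and $-1/n$ has mass $1/D_0\geqslant1/D$ at $\mu$. So $W>0$ on a dense set. As $W$ is strictly decreasing, $W>0$ everywhere.

In the coordinate $n$, the matrix $\lambda-S$ annihilates $(1,D(\lambda-\mu))^T$ to second order at $\mu$. It therefore acts by
$$-\frac1n\longmapsto-\frac1n+\frac1{D(\lambda-\mu)}.$$
The right side has non-negative imaginary part by (N1).

(c) Write the logarithmic derivative of a real solution as $\tan\vartheta$, so that
\be \vartheta'=(V_1-\lambda)\cos^2\vartheta-\sin^2\vartheta.\label{prufer}\ee
Let $\vartheta(x,\lambda)$, $\lambda\in J$, and $\theta_j(x)$ be the angles of $\psi(\cdot,\lambda)$ and $\varphi(\cdot,\mu_j)$, all taken in $(-\pi/2,\pi/2)$ at $c$. By (N2), $\vartheta(x,\cdot)$ is strictly increasing for each $x$. Its limits at $\mu_j$ solve (\ref{prufer}) with $\lambda=\mu_j$, so they cannot cross $\theta_j$. Sturm comparison preserves the inequality $\theta_2<\theta_1+\pi$ to the right of $c$. Consequently
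$$\theta_1(x)<\vartheta(x,\lambda)<\theta_2(x)<\theta_1(x)+\pi,\qquad x\geqslant c,\quad\lambda\in J.$$
In particular the Wronskian has no zeros. Move the directions $\theta_1$, $\theta_2$ to $0$, $\pi/2$ by an element of $SL_2(\R)$. Then $m>0$ on $J$, and $\lambda-S$ acts by
$$m\longmapsto m\,\frac{\lambda-\mu_2}{\lambda-\mu_1}.$$
The argument of the last fraction is $\pi\omega$, where $\omega$ is the harmonic measure of $J$. The maximum principle gives $0<\arg m\leqslant\pi(1-\omega)$. So the product lies in $\overline{\C_+}$.

(d) Define $\vartheta$ as in (c), and let $\theta$ be the angle of $\varphi(\cdot,\mu)$. Again $\vartheta<\theta$. Angles cross the levels $\pm\pi/2$ only downwards, so $\theta<\pi/2$ for $x\geqslant c$.

Suppose that $\vartheta(\cdot,\lambda_0)$ reaches $-\pi/2$ to the right of $c$. Then it takes a value $\theta_*\in(-\pi,-\pi/2)$ at some $x_1>c$. By monotonicity, for every $\lambda<\lambda_0$ the angle $\vartheta(\cdot,\lambda)$ crosses $\theta_*$ downwards in $[c,x_1]$. This contradicts (\ref{prufer}) for large negative $\lambda$. Hence $-\pi/2<\vartheta<\theta<\pi/2$, and $\varphi(\cdot,\mu)$ has no zeros on $(c,b)$.

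With $r_0=\tan\theta(x)$ we have
$$m_1=-r_0-\frac{\lambda-\mu}{m-r_0}.$$
Since $m-r_0<0$ on $J$, the maximum principle gives $\arg(m-r_0)\geqslant\arg(\lambda-\mu)$. So $\im m_1\geqslant0$. Lemma 3 is proved.

{\bf Lemma 4.} {\it Let $q$ and $c$ be as in Lemma 1, with $N\geqslant1$, and let $q$ take a Weyl family $m^+$ to a Weyl family $m^-$. Then one of the conditions (a)--(d) holds at $c$ for $(m^+,r^+)$ or for $(m^-,r^-)$.}

{\bf Proof.}

Put $f^\pm=m^\pm(c,\cdot)-r^\pm$. If $P$ has a root in $\C_+$, then by (\ref{key}) one of $f^\pm$ vanishes there. This is (a).

Suppose that $P/(\lambda-\mu)^2$ has a finite non-negative limit at a real root $\mu$. Apply (N1) to $-1/(m^\pm-r^\pm(\mu))$. It shows that each quotient $f^\pm/(\lambda-\mu)$ tends either to a real number or to infinity. By (\ref{key}) their product has a finite non-positive limit. So one of them has a finite non-positive limit, which is (b).

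In the remaining case all roots are real, and each is either simple, or double with $P<0$ on both sides. A simple root is an endpoint of one component of the set $\{\lambda\in\R:P(\lambda)<0\}$, and a double root is an endpoint of two. There are therefore at least $N/2$ components. But $\deg\beta<N/2$ by (\ref{deg}). Hence some component $J$ contains no zero of $\beta(c,\cdot)$. The functions $r^\pm$ are regular on the closure of $J$, and $f^+f^-=-P/\beta^2$ is finite and positive on $J$.

If $m^+$ had a cluster value in $\C_+$ at a point of $J$, then by (\ref{key}) $m^-$ would have one in the lower half-plane. This is impossible. By (N2), $m^+$ is meromorphic on $J$, and so is $m^-$.

The functions $f^+$ and $f^-$ have the same sign on $J$, and the zeros of each are the poles of the other. At a pole of $m^+$ or $m^-$ the common sign changes from plus to minus, and it changes nowhere else. Thus $m^+$ and $m^-$ together have at most one pole on $J$. There are three possibilities.

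If there is a pole, take the one of $f^\pm$ that has none. It is positive near the left end of $J$ and negative near the right end.

If there is no pole and the sign is plus, both functions have limits in $[0,+\infty]$ at the right end, because $m^\pm$ are monotone. Their product tends to zero there. Take one whose limit is zero.

If there is no pole and the sign is minus, take in the same way one whose limit at the left end is zero. When $J$ is unbounded, take either.

In each case the chosen function has a non-positive limit at the right end of $J$, and a non-negative limit at the left end if that end is finite. The corresponding $m$ is strictly increasing on $J$. So (c) holds if $J$ is bounded, and (d) holds otherwise. Lemma 4 is proved.

\section{Theorem on complete reducibility}

{\bf Theorem 1.} {\it A real intertwining operator that is compatible with at least one end of $I$ is completely reducible.}

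{\bf Proof.}

Let the end be $b$, and let $m^+=\psi'/\psi$. Write $q=\pm q_0\,p(h^+)$, where $p$ is a real polynomial and $q_0$ cannot be stripped off. For real $\mu$, the factor $\mu-h^+$ is an intertwining operator of order two. For $\mu\in\C_+$, formula (\ref{alg}) gives $(h^+-\mu)(h^+-\overline\mu)=q_1^tq_1$, where $\ker q_1$ is spanned by $\psi(\cdot,\mu)$ and its conjugate. The Wronskian of these two functions has no zeros. Since $q$ and $q_0$ act in the same way on Weyl families, we may assume that $q=q_0$ and $N\geqslant1$.

Choose points $c_n\downarrow a$ admissible in Lemma 1. At each of them Lemma 4 provides a sign $\pm$ and a divisor $P_1$ of $P$. There are finitely many choices, so one choice occurs for infinitely many $n$. The transpose of $q$ takes $m^-$ to $m^+$, and transposition preserves complete reducibility. We may thus assume that the sign is plus.

By Lemma 3, the operator $q_1$ belonging to $P_1$ is non-singular on all of $I$ and takes $m^+$ to a Weyl family $m_1$ of a real Hamiltonian $h_1$. As $\ker q_1\subset\ker q$, division gives $q=q_2q_1$, where $q_2$ has real smooth coefficients. The operator $q_2$ intertwines $h_1$ with $h^-$ and takes $m_1$ to $m^-$. Induction on the order completes the proof of Theorem 1.

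Together with Lemma 2 this gives

{\bf Corollary 1.} Let $I=\R$ or $I=(0,+\infty)$, and suppose that $V_1(x)\geqslant-A-Bx^2$ for large positive $x$, or merely that (\ref{quad}) holds there. Then every real intertwining operator from $h^+$ is completely reducible. No condition is imposed at the other end, on $V_2$, on the derivatives of $V_1$ or on the factorization energies.

\section{Irreducible intertwining operators of high order}

{\bf Theorem 2.} {\it 1) Let $V_1$ be real and let all solutions of $h^+y=0$ belong to $L^2(I)$. Then there are real irreducible intertwining operators from $h^+$ of every even order.

2) Let $V_1$ be any smooth complex potential, $\mu\in\C$ and $N\geqslant2$. Then there is a complex intertwining operator from $h^+$ with $P=(\lambda-\mu)^N$ that is irreducible even when complex factors are allowed.}

{\bf Proof.}

In both parts $\ker q$ will be a single cell $\varphi_0,\ldots,\varphi_{N-1}$. Let $W_j$ be the Wronskian of its first $j$ elements, with $W_0=1$. The kernel of a right factor of order $j$ must be spanned by these elements. So it suffices to arrange that each of $W_1,\ldots,W_{N-1}$ has a zero, while $W_N$ has none.

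1) Let $N=2k$ and $x_0\in I$. For small $\eta>0$ put $\lambda=\eta\zeta$. Generate the cell at $\lambda=0$ by the solution $\varphi$ with Cauchy data $(\zeta^k,1)$ at $x_0$.

The equality $W_j(x)=0$ means that a non-trivial combination of $\varphi,\ldots,\varphi^{(j-1)}$ at $x$ is $O(\zeta^j)$. Equivalently, there are polynomials $A$ and $B$, not both zero, with
\be A(\zeta)\varphi(x)+B(\zeta)\varphi'(x)=O(\zeta^j),\qquad 2\deg A<j,\quad 2\deg B+1<j.\label{pade}\ee
At $x_0$, for $0<j<2k$, the pair $A=\zeta^{\max(0,j-k)}$, $B=0$ satisfies (\ref{pade}). Hence $W_j(x_0)=0$.

For $j=2k$ the degree conditions read $\deg A,\deg B<k$. Solvability of (\ref{pade}) is then unchanged when $(\varphi,\varphi')^T$ is multiplied by an invertible matrix independent of $\zeta$. For the vector $(\zeta^k,1)^T$ this square linear system has only the zero solution.

Let $U(x)$ be the fundamental matrix at $\lambda=0$, with $U(x_0)=1$. Variation of constants gives
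$$(\varphi,\varphi')^T=U(x)Y(x,\lambda)(\zeta^k,1)^T,\qquad Y'=\lambda E(x)Y,\quad Y(x_0,\lambda)=1.$$
The entries of $E$ are products of two solutions of $h^+y=0$, so they are integrable on $I$. Thus $Y=1+O(\eta)$ uniformly in $x\in I$ and $|\zeta|\leqslant1$. For small $\eta$ the system (\ref{pade}) with $j=2k$ is therefore non-degenerate at every $x$, and $W_{2k}$ has no zeros.

2) Let $\varphi_0$ be a non-zero solution of $h^+y=\mu y$ that has a zero, and let $\theta$ be a solution with $[\varphi_0,\theta]=1$. Given $\varphi_0,\ldots,\varphi_{j-1}$, we may add $s\theta$, $s\in\C$, to any solution $\varphi_j$ of $(h^+-\mu)\varphi_j=\varphi_{j-1}$. The Wronskian of $\varphi_0,\theta,f_1,\ldots,f_n$ equals, up to sign, that of the functions $(h^+-\mu)f_i$. This fact and Jacobi's identity for Wronskians give
\be W_{j+1}=W_{j+1}\big|_{s=0}\pm sW_{j-1},\qquad [W_{j-1},W_{j+1}]=\pm W_j^2.\label{jac}\ee

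Assume that the zeros of $W_j$ are simple and are not zeros of $W_{j-1}$. This holds for $j=1$. By (\ref{jac}), $W_{j+1}$ does not vanish at zeros of $W_{j-1}$. So it has a zero exactly when $s$ lies in the range $\Gamma$ of the smooth function $\mp W_{j+1}|_{s=0}/W_{j-1}$. This function is not locally constant, so $\Gamma$ is uncountable. It has planar measure zero.

If $j+1<N$, choose $s\in\Gamma$ different from the countably many values taken at zeros of $W_j$. Then $W_{j+1}$ has zeros, they are not zeros of $W_j$, and they are simple by (\ref{jac}). If $j+1=N$, choose $s\notin\Gamma$. Theorem 2 is proved.

{\bf Corollary 2.} For every $\varepsilon>0$ the potential $V_1=-(1+x^2)^{1+\varepsilon}$ is in the limit circle case at both infinities \cite[Appendix to X.1]{RS}, so part 1 applies to it. Thus the exponent $2$ in Corollary 1 cannot be increased. For instance, $-\partial^2-x^4$ has a real irreducible intertwining operator of order four.

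{\bf Remark 1.} If $V_1\in K$ and $\mu\leqslant0$, the partner potential in part 2 is also in $K$, by \cite[Lemma 1]{Sok}. So the singular intermediate potentials admitted in \cite{Sok} cannot be avoided in any order $N\geqslant2$.

\section{Index theorem for the zeros of a Wronskian}

In this section $I=\R$, $h=h^+$, and $\Lambda=\overline\Lambda$ is an invariant space of dimension $N$ with characteristic polynomial $P$. The Wronskian may now have zeros. We count them by
$$Z(\Lambda)=\sum_{x\in\R}\dim\big\{\varphi\in\Lambda:\ \varphi(x)=\ldots=\varphi^{(N-1)}(x)=0\big\}.$$
Every zero of $W_\Lambda$ contributes at least one, and a simple zero contributes exactly one.

Let $X_\Lambda$ be the space of real smooth functions that vanish near $-\infty$ and coincide near $+\infty$ with an element of $\Lambda$. On it define
$$t_\Lambda(u)=\int u\,P(h)u\,dx.$$
The integrand has compact support. The index $\ind$ of a quadratic form is the supremum of the dimensions of subspaces on which it is negative definite. The following is a version of the Morse index theorem, proved by the method of \cite{Smale}.

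{\bf Lemma 5.} {\it $Z(\Lambda)=\ind t_\Lambda$.}

{\bf Proof.}

Fix $x_2$ with $W_\Lambda(x_2)\ne0$. Near this point $P(h)=q^tq$. For $x_1<x_2$ consider $P(h)$ on $(x_1,x_2)$ with the self-adjoint boundary conditions
$$u^{(j)}(x_1)=0,\qquad (qu)^{(j)}(x_2)=0,\qquad 0\leqslant j<N.$$
This operator is bounded below and has discrete spectrum. Its form domain consists of the functions in the Sobolev space of order $N$ that satisfy the conditions at $x_1$.

Consider the elements of $X_\Lambda$ that vanish to the left of $x_1$ and coincide with an element of $\Lambda$ to the right of $x_2$. On them the form equals $t_\Lambda$. They are dense in the form domain, since $\Lambda$ realizes all values of $u,\ldots,u^{(N-1)}$ at $x_2$.

If $u$ is in the kernel of the operator, then near $x_2$ the function $qu$ solves $q^t(qu)=0$ with zero Cauchy data. So $u\in\Lambda$. The dimension of the kernel is therefore the term of $Z(\Lambda)$ with $x=x_1$.

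The eigenvalues are continuous in $x_1$, are positive for $x_1$ close to $x_2$, and do not increase as $x_1$ decreases. None of them can stay at zero on an interval, because $W_\Lambda$ does not vanish on an interval. Hence the number of negative eigenvalues equals the part of $Z(\Lambda)$ coming from $(x_1,x_2)$. Letting $x_1\to-\infty$ and $x_2\to+\infty$ proves Lemma 5.

We also need a local form of the Hamburger--Nevanlinna theorem. Let $\rho$ be a finite positive measure on $\R$ without an atom at $0$. If $\int|s|^{-l}d\rho<\infty$ for an integer $l\geqslant0$, then
\be\int\frac{d\rho(s)}{s-z}=\sum_{j<l}z^j\int\frac{d\rho(s)}{s^{j+1}}+z^l\int\frac{s^{-l}d\rho(s)}{s-z}.\label{mom}\ee
By dominated convergence the last term is $o(z^{l-1})$ as $z=i\varepsilon\to0$.

{\bf Lemma 6.} {\it Let: 1) $\rho$ be a finite positive measure and $n\geqslant0$ an integer; 2) $\int(s-z)^{-1}d\rho$ equal a real polynomial plus $o(z^n)$ as $z=i\varepsilon\to0$; 3) for even $n$, $\rho$ vanish on an open interval with endpoint $0$. Then $\int|s|^{-n-1}d\rho<\infty$.}

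{\bf Proof.}

The integral in 2) is bounded, so there is no atom at $0$. Suppose that $\int s^{-l}d\rho<\infty$ for an even $l\leqslant n$, as is true for $l=0$. By (\ref{mom}), $\int s^{-l}(s-z)^{-1}d\rho$ is a real polynomial plus $o(z^{n-l})$.

If $l<n$, the imaginary part shows that $\int s^{-l}(s^2+\varepsilon^2)^{-1}d\rho$ is bounded. So $\int s^{-l-2}d\rho<\infty$. If $l=n$, the real part shows that $\int s^{1-n}(s^2+\varepsilon^2)^{-1}d\rho$ is bounded. Condition 3) and monotone convergence then give the claim. Induction on $l$ proves Lemma 6.

Now let $V_1\in\cal Q$, and let $\psi_\uparrow$ and $\psi_\downarrow$ be the solutions normalizable at $+\infty$ and $-\infty$. Let $\Lambda$ have one cell at each root $\mu$ of $P$, generated by $\varphi_\mu$, where $\varphi_{\overline\mu}(x,\overline\lambda)=\overline{\varphi_\mu(x,\lambda)}$. For non-real $\lambda$ near $\mu$ put
$$F_\mu(\lambda)=\frac{[\psi_\downarrow,\varphi_\mu]\,[\varphi_\mu,\psi_\uparrow]}{P(\lambda)\,[\psi_\downarrow,\psi_\uparrow]}.$$

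{\bf Definition 4.} For $\mu\in\C_+$ the {\it local index} $\iota_\mu$ is the order of the pole of $F_\mu$ at $\mu$, and is zero if there is no pole. For real $\mu$ it is the least integer $j\geqslant0$ such that
\be\lim_{\varepsilon\downarrow0}(i\varepsilon)^{2j+1}F_\mu(\mu+i\varepsilon)\quad\mbox{exists and lies in }(-\infty,0].\label{loc}\ee

This definition is modelled on Langer's description of the poles of generalized Nevanlinna functions \cite{Langer}.

{\bf Theorem 3.} {\it Let: 1) $V_1\in\cal Q$ and $\Lambda$ be as above; 2) $\nu\in\{0,1,\ldots,\infty\}$ be the rank of the spectral projection of $H$ onto the set $\{P<0\}$. Then
$$Z(\Lambda)=\nu+\sum_{P(\mu)=0,\ \im\mu\geqslant0}\iota_\mu.$$}

{\bf Proof.}

{\it Step 1: a single generating function.} For real $g\in C_0^\infty$, let $u(x,\lambda)$ be the solution of $(h-\lambda)u=g$ that vanishes near $-\infty$. It is entire in $\lambda$. Near $+\infty$ it coincides with a solution $\varphi^g$ of the homogeneous equation, and
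\be[\varphi^g,y]=\int gy\,dx\qquad\mbox{whenever }hy=\lambda y.\label{green}\ee
The difference $(H-\lambda)^{-1}g-u$ is a multiple of $\psi_\downarrow$. Normalizability at $+\infty$ shows that the coefficient is $-[\varphi^g,\psi_\uparrow]/[\psi_\downarrow,\psi_\uparrow]$. Multiplying by $g$ and integrating, we obtain
\be G(\lambda):=\frac{[\psi_\downarrow,\varphi^g]\,[\varphi^g,\psi_\uparrow]}{[\psi_\downarrow,\psi_\uparrow]}
=\int\frac{d\rho(s)}{s-\lambda}-T(\lambda).\label{G}\ee
Here $\rho$ is the spectral measure of $g$, and $T=\int gu\,dx$ is entire and real on $\R$.

The Taylor coefficients of a fundamental system of solutions at distinct points are linearly independent functions of $x$. By (\ref{green}) we can therefore choose $g$ so that $\varphi^g-\varphi_\mu=O((\lambda-\mu)^{k_\mu+1})$ at every root.

The expression defining $G$ is a quadratic form in the Cauchy data of $\varphi^g$. Its coefficients are $O(1/|\im\lambda|)$ near $\mu$. To see this, apply (\ref{G}) to $g_1$, $g_2$ and $g_1+g_2$, where $\varphi^{g_1}$ and $\varphi^{g_2}$ are independent at $\mu$. Hence $F_\mu-G/P$ is bounded as $\lambda\to\mu$, and $\iota_\mu$ may be computed from $G/P$.

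{\it Step 2: reduction to a finite-dimensional form.} For a rational function $R$, define $R(h)g$ by means of the inverses that produce functions vanishing near $-\infty$. The functions $(h-\mu)^{-j}g$ are the Taylor coefficients of $u$. So every element of $X_\Lambda$ is uniquely of the form $w+(p/P)(h)g$, with real $w\in C_0^\infty$ and a real polynomial $p$ of degree less than $N$. On this element
$$t_\Lambda=\langle w,P(H)w\rangle+2\langle w,p(H)g\rangle+\int g\,(p^2/P)(h)g\,dx.$$
By \cite{Kato}, the index is unchanged if $w$ runs over all real elements of the domain of $P(H)$. If $\nu=\infty$, the theorem now follows from Lemma 5.

Let $\nu<\infty$. For small $\varepsilon>0$ the operator $P(H)+\varepsilon$ is invertible and has $\nu$ negative eigenvalues. Add $\varepsilon\|w\|^2$ to the form and complete the square. This gives
$$Z(\Lambda)=\nu+\lim_{\varepsilon\downarrow0}\ind b_\varepsilon,\qquad
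b_\varepsilon(p)=\int g\,(p^2/P)(h)g\,dx-\int\frac{p^2\,d\rho}{P+\varepsilon}.$$

As $\varepsilon\downarrow0$, $b_\varepsilon(p)$ decreases to a limit $b_0(p)\geqslant-\infty$. For a real root $\mu$, let $d_\mu$ be the least integer $d\geqslant0$ such that
$$\int_{0<|s-\mu|<1}|s-\mu|^{2d-k_\mu}d\rho<\infty,\qquad\mbox{and $d\geqslant1$ if $\rho(\{\mu\})>0$.}$$
Clearly $d_\mu\leqslant k_\mu$. The limit $b_0$ is finite exactly on the subspace $L$ of polynomials divisible by $\prod(\lambda-\mu)^{d_\mu}$. We claim that
\be\lim_{\varepsilon\downarrow0}\ind b_\varepsilon=\sum_{\mu\in\R}d_\mu+\ind b_0|_L.\label{lim}\ee
The left side is at most the right side, because $b_\varepsilon\geqslant b_0$ on $L$. Conversely, take the sum of a complement of $L$ and a maximal negative subspace of $b_0|_L$. On its unit sphere $b_0<0$. By compactness, $b_\varepsilon<0$ there for small $\varepsilon$. This proves (\ref{lim}).

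{\it Step 3: the limit form.} Let $\mu$ be a real root and $z=\lambda-\mu$. By (\ref{mom}) and (\ref{G}),
\be z^{2d_\mu}G/P=\Pi_\mu(z)+o(1/z),\label{pp}\ee
where $\Pi_\mu$ is a real polynomial in $1/z$ without constant term. Residues at $\mu$ are understood through this expansion. We show that
\be b_0(p)=-\sum_\mu{\rm Res}_\mu\,\frac{p^2G}{P},\qquad p\in L.\label{res}\ee

Write $\rho=\rho_0+\sum\sigma_\mu\delta_\mu$, where $\rho_0$ has no atoms at the roots. Correspondingly $G=G_0-\sum\sigma_\mu/(\lambda-\mu)$. With $R=p^2/P$ we have
$$b_0(p)=\int g\,R(h)g\,dx-\int R\,d\rho_0.$$
Expand $R$ in partial fractions. By (\ref{mom}), a fraction $(\lambda-\mu)^{-j}$ contributes minus the coefficient of $(\lambda-\mu)^{j-1}$ in $G_0$. These contributions add up to $-\sum{\rm Res}\,RG_0$. The polynomial part $R_0$ contributes $\sum\sigma_\mu R_0(\mu)$, and $R_0(\mu)$ is the sum of all finite residues of $R/(\lambda-\mu)$. This proves (\ref{res}).

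{\it Step 4: local contributions.} By the Chinese remainder theorem, (\ref{res}) is a direct sum over the real roots and the conjugate pairs. A pair $\mu,\overline\mu$ gives the real part of a complex quadratic form of rank $\iota_\mu$. Its index is $\iota_\mu$.

A real root gives the form $p\mapsto-{\rm Res}\,p^2\Pi_\mu$ on $\R[z]/(z^{k_\mu-d_\mu})$. If $\Pi_\mu$ has leading term $\varkappa z^{-n}$, then $n\leqslant k_\mu-d_\mu$, and the matrix of the form is an anti-triangular Hankel matrix of size $n$, bordered by zeros. Its index is $\lfloor n/2\rfloor$, increased by one if $n$ is odd and $\varkappa>0$. If $\Pi_\mu=0$, the index is zero. In view of (\ref{pp}), the total contribution of $\mu$ to (\ref{lim}) is the least $j\geqslant d_\mu$ for which (\ref{loc}) holds.

It remains to check that (\ref{loc}) implies $j\geqslant d_\mu$. This is clear if $2j\geqslant k_\mu$. Otherwise put $n=k_\mu-2j-1\geqslant0$. Then $G$ equals a real multiple of $z^n$ plus $o(z^n)$, so (\ref{G}) gives condition 2) of Lemma 6 at $\mu$. If $n$ is even, $P$ changes sign at $\mu$, and condition 3) follows from $\nu<\infty$. Lemma 6 yields $\int|s-\mu|^{2j-k_\mu}d\rho<\infty$, so $j\geqslant d_\mu$. Theorem 3 is proved.

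{\bf Corollary 3.} In the setting of Theorem 3, the space $\Lambda$ defines a non-singular SUSY transformation if and only if:

1) $P\geqslant0$ on the spectrum of $H$;

2) each cell with a non-real eigenvalue is generated by $\psi_\uparrow$ or by $\psi_\downarrow$;

3) at each real root, $i\varepsilon F_\mu(\mu+i\varepsilon)$ has a finite non-positive limit as $\varepsilon\downarrow0$.

{\bf Remark 2.} If the roots lie outside the essential spectrum and every cell is generated by $\psi_\uparrow$ or $\psi_\downarrow$, then $F_\mu=0$ and $Z=\nu$. For bound states this gives the Krein--Adler condition, and a count of zeros that needs no non-degeneracy assumption. For $N=2$ it gives the count of \cite{GST}.

{\bf Corollary 4.} Let $V_1\in\cal Q$. A real monic polynomial $P$ occurs in the algebra (\ref{alg}) of a real intertwining operator from $h$ if and only if $P\geqslant0$ on the spectrum of $H$.

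Indeed, necessity follows from $P(h)=q^tq$ and \cite{Kato}. Conversely, for $\varepsilon>0$ the roots of $P+\varepsilon$ lie outside the spectrum. The space $\Lambda_\varepsilon$ generated at these roots by $\psi_\uparrow$ has $Z=0$, so $t_{\Lambda_\varepsilon}\geqslant0$. Identify $\ker(P(h)+\varepsilon)$ with the space of Cauchy data at one point. By compactness of the Grassmannian, $\Lambda_\varepsilon$ converges along a sequence $\varepsilon\to0$ to an invariant space $\Lambda$ with polynomial $P$. Then $t_\Lambda\geqslant0$, and $Z(\Lambda)=0$ by Lemma 5.

The last result shows that for $V_1\in\cal Q$ the two spectra decide which factorizations are non-singular.

{\bf Theorem 4.} {\it Let: 1) $V_1\in\cal Q$; 2) $q$ be a real intertwining operator that cannot be stripped off; 3) $P=P_1P_2$ with real monic factors. Then all powers of $h^-$ are essentially self-adjoint on $C_0^\infty$. The right factor $q_1$ of $q$ belonging to $P_1$ is non-singular if and only if $P_1\geqslant0$ on the spectrum of $H^+$ and $P_2\geqslant0$ on the spectrum of $H^-$.}

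{\bf Proof.}

By \cite{Kato}, the identity $\|qw\|^2=\langle w,P(H^+)w\rangle$ extends to the domain $\cal D$ of $(H^+)^N$. Let $y\in L^2$ solve $((h^-)^k-\zeta)y=0$, where $\zeta$ is non-real and $\lambda^k-\zeta$ is coprime to $P$. Then $\int y\,qw\,dx=0$ for $w\in((h^+)^k-\zeta)C_0^\infty$. This set is dense in $\cal D$ in the graph norm. Hence $q^ty=0$, so $P(h^-)y=0$ and $y=0$. Such $\zeta$ exist in both half-planes, which proves the first statement.

If $q=q_2q_1$ with non-singular factors, then $P_1(h^+)=q_1^tq_1$ and $P_2(h^-)=q_2q_2^t$. This gives necessity.

For sufficiency put $\Lambda=\ker q$ and $\Lambda_1=P_2(h^+)\Lambda$. This is the subspace belonging to $P_1$. Every element of $X_{\Lambda_1}$ has the form $P_2(h^+)v+w$ with $v\in X_\Lambda$ and $w\in C_0^\infty$. On it
\be t_{\Lambda_1}=\langle qv,P_2(H^-)qv\rangle+2\langle qw,qv\rangle+\langle w,P_1(H^+)w\rangle,\label{split}\ee
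where $qv\in C_0^\infty$. The right side is continuous in $w\in\cal D$.

The function $w$ is a limit in $\cal D$ of functions $e+P_2(h^+)w_n$, with $e\in\ker P_2(H^+)$ and $w_n\in C_0^\infty$. Absorbing $w_n$ into $v$, we reduce to the case $w=e$. Then $\|qe\|^2=\langle e,P(H^+)e\rangle=0$, and the two remaining terms of (\ref{split}) are non-negative. By Lemma 5, $Z(\Lambda_1)=0$. Theorem 4 is proved.

{\bf Corollary 5.} In the setting of Theorem 4, pair each non-real root of $P$ with its conjugate. Pair the real roots, counted with multiplicity, consecutively from the largest one, leaving the smallest single if $N$ is odd. Any product of the resulting factors is non-negative wherever $P$ is. Hence every ordering of these factors gives a non-singular factorization of $q$ into operators of orders one and two.

\end{document}
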